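\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd,floatfix]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Radiative pion capture in the struck nucleus and the MiniBooNE low-energy excess}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate a contribution to the MiniBooNE single-$\gamma$ background that is missing from the published predictions: the radiative capture $\pi N\to\gamma N$ of a pion inside the nucleus where it was produced. In semiclassical transport, the photon yield of the whole cascade is the product of the observed pion spectrum, the capture cross section, and an effective column density. For pion emission proportional to the nuclear density, we prove that this column density is at least $(A-1)/(3\pi\langle r^2\rangle)$, for any spherical density profile and any pion-nucleon cross section up to about 105 mb in carbon. The pion absorption probability is not needed. We estimate $96\pm38$ additional events in the final MiniBooNE sample. In a counting analysis, the new background lowers the significance of the excess from $3.6\sigma$ to $2.9\sigma$ in the model of Giunti, Ioannisian and Ranucci, and from $3.3\sigma$ to $2.6\sigma$ when the two-nucleon photons of Kelly and Kopp are also included. If the ansatz of extreme pion absorption made in that model is dropped, the last value becomes $3.1\sigma$.
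\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The final data of the MiniBooNE experiment contain $638.0\pm132.8$ more $\nu_e$-like events than expected, a $4.8\sigma$ excess~\cite{MB21}. Its interpretation as oscillations with one light sterile neutrino is disfavored by disappearance data~\cite{Dentler} and by MicroBooNE~\cite{uBsterile}. Since a photon and an electron look alike in MiniBooNE, the size of the anomaly depends on a complete inventory of the Standard Model sources of single photons.

Microscopic calculations of neutral-current (NC) photon emission that include nuclear effects~\cite{Zhang,Wang} agree roughly with the MiniBooNE estimate, whereas an earlier one gave a larger rate~\cite{Hill}. Giunti, Ioannisian and Ranucci (GIR)~\cite{GIR}, following Ref.~\cite{Ioannisian}, raised the MiniBooNE estimate by a factor of 1.52--1.62 and found that the significance in the 2018 data drops from $5.1\sigma$ to $3.6\sigma$. About half of their enhancement rests on the ansatz, of unknown accuracy, that a $\pi^0$ survives with probability $A^{-1/3}$ in a nucleus of mass number $A$. Later work examined meson-exchange terms~\cite{Chanfray} and the dependence on the event generator~\cite{Brdar}. Kelly and Kopp~\cite{Kelly} estimated with a toy model that radiation in two-nucleon knockout (2p2h$\gamma$) adds 41 events.

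These estimates concern photons from the primary interaction. However, about half of the pions produced in carbon collide again before leaving the nucleus, and each collision can produce a photon. That secondary resonances increase the photon yield was noted qualitatively in Ref.~\cite{Dasgupta}. The MiniBooNE detector simulation includes the radiative interactions of pions that have left the nucleus, which are negligible~\cite{MB09}. That result does not apply inside the nucleus, where also the $\pi^0$'s interact. We know of no published calculation of the intranuclear yield.

In this paper we show that this yield can be obtained from the measured pion spectrum without solving the cascade, and that it is more than twice the 2p2h$\gamma$ one. Section~\ref{sec:bck} contains the derivation, the numerical estimate, and a check with pion-carbon data. Section~\ref{sec:sbl} gives the consequences for the excess and for short-baseline oscillations, and Section~\ref{sec:conclusions} summarizes the results and their limits.

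\section{The single-$\gamma$ background from pion capture}
\label{sec:bck}

The MiniBooNE collaboration normalizes the single-$\gamma$ background to the observed NC $\pi^0$ events with the ratio~\cite{MB21}
\begin{align}
R_{\text{MB}}
&=0.151\times0.0068\times1.5
\nonumber\\
&\quad+0.522\times0.0060\times1.5/0.625=0.0091 .
\label{RMB}
\end{align}
The two terms describe $\Delta$ production on hydrogen and on carbon. Each is a fraction of the $\pi^0$ sample, times the $\Delta\to N\gamma$ branching ratio, times the inverse of the $\Delta\to N\pi^0$ branching ratio. The carbon term is divided by the pion survival probability $S=0.625$, which GIR replaced with $12^{-1/3}=0.437$. Equation~(\ref{RMB}) has no term for photons produced in later pion collisions. We call this term $R_{\text{cap}}$.

We use the semiclassical picture of intranuclear cascades. A pion moves on straight lines through $A'=A-1$ spectator nucleons with spherical density $\rho(r)$. Its total cross section per nucleon is $\sigma(p)$, of which $\sigma_\gamma(p)$ is due to $\pi N\to\gamma N$. Both are evaluated at the mean nuclear density.

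Let us divide the history of each pion into \emph{flights}. A flight begins when a pion is created or scattered, and ends with the next interaction or with the exit from the nucleus. Consider all the $F$ flights with a given pion charge and momentum in an event sample, whatever their generation, and let $P$ be their mean probability of ending with an exit. Every pion that leaves the nucleus has exactly one last flight. Hence the numbers of outgoing pions and of capture photons are
\begin{equation}
N_\pi=FP,
\qquad
N_\gamma=F\,(1-P)\,\frac{\sigma_\gamma}{\sigma}.
\label{flights}
\end{equation}
The primary production rate and the whole history of absorption, charge exchange and energy loss enter through $F$ and the distribution of the starting points. Eliminating $F$, we obtain
\begin{equation}
N_\gamma=\sigma_\gamma\,\Lambda\,N_\pi,
\qquad
\Lambda=\frac{1}{\sigma}\left(\frac1P-1\right).
\label{master}
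\end{equation}
Here $\Lambda$ is the column density crossed by all the flights, per outgoing pion. Note that $P$ differs from $S$, because a pion can scatter and still survive.

We now assume that the starting points are distributed as $\rho$. Departures from this assumption are estimated below. Take the $z$ axis along the flight, and define $t(b,z)=\int_z^\infty\rho\,dz'$ and $T(b)=t(b,-\infty)$ at impact parameter $b$. Since $\rho\,dz=-dt$,
\begin{equation}
P=\int\frac{d^2b\,dz}{A'}\,\rho\,e^{-\sigma t}
=\int\frac{d^2b}{A'\sigma}\left(1-e^{-\sigma T}\right).
\label{P}
\end{equation}
This is the reciprocity relation of neutron transport theory~\cite{Case}. The corresponding link between transparency and reaction cross sections in neutrino generators was studied in Ref.~\cite{Dytman}.

We show that, for every density with mean square radius $\langle r^2\rangle$,
\begin{equation}
\Lambda\geq\Lambda_0\equiv\frac{A-1}{3\pi\langle r^2\rangle}
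\qquad\text{if}\qquad
\sigma\Lambda_0\leq2 .
\label{bound}
\end{equation}
Equivalently, $P\leq1/(1+\sigma\Lambda_0)$. This has the form of Wigner's rational approximation for a uniform body~\cite{Wigner}, but it is an inequality that holds for any profile.

Let us define
\begin{equation}
\bar s=\frac{2\pi}{3}\langle r^2\rangle,
\quad
u=\frac{\pi b^2}{\bar s},
\quad
\tau=\sigma T,
\quad
x=\frac{A'\sigma}{\bar s},
\end{equation}
so that $\sigma\Lambda_0=2x/9$. The normalization of $\rho$, the relation $\langle b^2\rangle=2\langle r^2\rangle/3$, and Eq.~(\ref{P}) give
\begin{equation}
\int_0^\infty\!\tau\,du=\int_0^\infty\! u\tau\,du=x,
\quad
\int_0^\infty\!(1-e^{-\tau})\,du=xP .
\label{moments}
\end{equation}
For $\lambda>0$, the maximization of $1-e^{-\tau}-\lambda\tau$ over $\tau\geq0$ yields
\begin{equation}
1-e^{-\tau}\leq\lambda\tau+g(\lambda),
\label{tangent}
\end{equation}
with $g(\lambda)=1-\lambda+\lambda\ln\lambda$ for $\lambda\leq1$ and $g(\lambda)=0$ for $\lambda>1$. We set $\lambda=1-\epsilon+\mu u$, with $0<\epsilon\leq1$ and $\mu>0$, and integrate over $u$. Using Eq.~(\ref{moments}), we find $xP\leq x(1-\epsilon+\mu)+G(\epsilon)/\mu$, where
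\begin{equation}
G(\epsilon)=\int_{1-\epsilon}^1 g\,d\lambda
=\sum_{n=0}^\infty\frac{\epsilon^{n+3}}{(n+1)(n+2)(n+3)} .
\label{G}
\end{equation}
The choice $\mu=\sqrt{G/x}$ leads to
\begin{equation}
P\leq1-\epsilon+2\sqrt{G(\epsilon)/x}.
\label{Peps}
\end{equation}
Since $G(1)=1/4$, taking $\epsilon=1$ gives, for all $x$,
\begin{equation}
P\leq x^{-1/2}.
\label{Psqrt}
\end{equation}
For $9/4\leq x\leq9$ we have $(2\sqrt x-3)(\sqrt x-3)\leq0$, that is $\sqrt x\geq1+2x/9$. This proves Eq.~(\ref{bound}) in that range.

For $x<9/4$ we choose $\epsilon=6x/(9+2x)<1$, so that $x=9\epsilon/[2(3-\epsilon)]$. From Eq.~(\ref{G}),
\begin{align}
H(\epsilon)&\equiv\frac{2(3-\epsilon)\,G(\epsilon)}{\epsilon^3}
\nonumber\\
&=1+\sum_{n=1}^\infty\frac{2(2n-3)\,\epsilon^n}{n(n+1)(n+2)(n+3)} .
\end{align}
The coefficients with $n\geq2$ are positive, so $H$ is convex on $[0,1]$. Since $H(0)=H(1)=1$, it follows that $H\leq1$, that is $G\leq x\epsilon^2/9$. Equation~(\ref{Peps}) then gives $P\leq1-\epsilon/3=1/(1+2x/9)$, which completes the proof.

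The constant $\Lambda_0$ cannot be increased. For $\sigma\to0$ one has $\Lambda\to\int T^2d^2b/(2A')$, which equals $\Lambda_0$ for $\rho\propto(2\langle r^2\rangle-r^2)^{1/2}$. The bound is also nearly saturated by a density resembling that of a light nucleus. For a Gaussian, $\tau=xe^{-u}$ and
\begin{equation}
\frac{\Lambda}{\Lambda_0}=\frac92\left[\frac1{\text{Ein}(x)}-\frac1x\right],
\quad
\text{Ein}(x)=\int_0^x\frac{1-e^{-\tau}}{\tau}\,d\tau .
\end{equation}
This ratio is 1.13, 1.16 and 1.12 for $x=0$, 3 and 9. Thus $\Lambda$ hardly changes between a transparent nucleus and one in which 70\% of the flights end in a collision: the flights become shorter, but there are more of them per outgoing pion.

With the charge radius of $^{12}\text{C}$, 2.47 fm~\cite{Angeli}, we have $\bar s=128$ mb and
\begin{equation}
\Lambda_0=0.0191\,\text{mb}^{-1},
\qquad
2/\Lambda_0\simeq105\,\text{mb}.
\end{equation}
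In the following we adopt the minimal value $\Lambda=\Lambda_0$. The largest cross section that we encounter is 107 mb, for which Eq.~(\ref{Psqrt}) still gives $\Lambda>0.99\,\Lambda_0$.

\begin{table*}[t!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccc|ccc|cc}
\hline\hline
$p$ (MeV) & $W$ (MeV) & $q$ (MeV) & $k$ (MeV) & $\Gamma_\pi$ (MeV) & $Q$ & $\sigma$ (mb) & $\sigma_\Delta$ (mb) & $\sigma_s$ (mb) & $w$ & $a$\\
\hline
150--200 & 1149 & 143 & 190 & 51 & 0.64 & 39 & 0.151 & 0.206 & 0.171 & 0.52\\
200--250 & 1182 & 179 & 218 & 80 & 0.75 & 81 & 0.327 & 0.182 & 0.166 & 0.83\\
250--300 & 1216 & 212 & 245 & 106 & 0.81 & 107 & 0.427 & 0.160 & 0.134 & 0.95\\
300--400 & 1268 & 259 & 286 & 137 & 0.87 & 67 & 0.259 & 0.133 & 0.183 & 1\\
400--500 & 1336 & 316 & 338 & 162 & 0.91 & 25 & 0.094 & 0.108 & 0.099 & 1\\
500--600 & 1402 & 368 & 387 & 172 & 0.93 & 11 & 0.039 & 0.092 & 0.044 & 1\\
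\hline\hline
\end{tabular}
\caption{\label{tab:input}
Kinematics, Pauli factor $Q$, and in-medium cross sections at the center of each bin of pion momentum $p$. The weight $w$ is the fraction of the measured neutrino-mode NC $1\pi^0$ cross section~\cite{MBpi0} in the bin, and $a$ is the fraction of capture photons that pass the lower cut on the reconstructed energy.}
\end{table*}

We turn to the capture cross section, for which we need a model. For a pion of momentum $p$ and energy $\omega$ on a nucleon at rest, the invariant mass $W$ and the center-of-mass pion and photon momenta $q$ and $k$ are given by
\begin{equation}
W^2=M^2+m^2+2M\omega,
\quad
q=\frac{pM}{W},
\quad
k=\frac{W^2-M^2}{2W},
\end{equation}
with $M=939$ MeV and $m=138$ MeV. At $W=M_\Delta=1232$ MeV the momenta are $q_0=227$ MeV and $k_0=258$ MeV. By detailed balance, $\sigma(\pi N\to\gamma N)=2(k/q)^2\sigma(\gamma N\to\pi N)$. We keep the two dominant multipoles, the resonant $M_{1+}$ and the charged-pion $E_{0+}$, which do not interfere in the angle-integrated free cross section.

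For the resonance we use the width parameterization of Ref.~\cite{Koch} and the static-model ratio of the radiative and pionic widths~\cite{CGLN},
\begin{align}
\Gamma_\pi&=\Gamma_0\,\frac{q^3}{q_0^3}\,\frac{M_\Delta}{W}
\left(\frac{\beta^2+q_0^2}{\beta^2+q^2}\right)^2,
\\
\Gamma_\gamma&=B_\gamma\left(\frac{k\,q_0}{q\,k_0}\right)^3\Gamma_\pi,
\end{align}
with $\Gamma_0=117$ MeV, $\beta=300$ MeV, and $B_\gamma=0.0060$ as in Eq.~(\ref{RMB}). In free space these widths give $\sigma(\gamma p\to\pi^0p)=0.31$ mb at $W=1216$ MeV, in agreement with the measured peak value of about 0.3 mb.

Two medium effects reduce the yield. The first is Pauli blocking. In a Fermi gas, the blocked fraction at momentum transfer $\kappa<2k_F$ is $1-3\kappa/(4k_F)+\kappa^3/(16k_F^3)$, whose integral over $\kappa^2$ is $4k_F^2/5$. For isotropic emission, $\kappa^2$ is uniform in an interval of length $4kq$. The allowed fraction is then at least
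\begin{equation}
Q=1-\frac{k_F^2}{5kq},
\end{equation}
which we adopt, with $k_F=221$ MeV~\cite{Moniz}. The second effect is the absorption of the $\Delta$. It adds a spreading width of about 80 MeV at the saturation density $\rho_0$~\cite{Hirata,Oset}, corresponding to $\Gamma_{\text{sp}}\simeq50$ MeV at the mean density of carbon. With $\Gamma=Q\Gamma_\pi+\Gamma_{\text{sp}}$, the total cross section and the radiative cross section of a $\pi^0$ are
\begin{equation}
\sigma=\frac{16\pi}{3q^2}\,\frac{\Gamma_\pi\Gamma}{4(W-M_\Delta)^2+\Gamma^2},
\qquad
\sigma_\Delta=\frac{Q\Gamma_\gamma}{\Gamma}\,\sigma .
\end{equation}

In an isoscalar nucleus a charged pion has the same $\sigma$, but only $1/4$ of the resonances that it forms are $\Delta^+$ or $\Delta^0$ and can decay into $N\gamma$. On half of the nucleons it can also undergo the $s$-wave capture $\pi^-p\to\gamma n$ or $\pi^+n\to\gamma p$. The Kroll-Ruderman and pion-pole terms~\cite{KR,CGLN} give
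\begin{align}
\sigma_s&=8\pi\,\frac kq\,Q\,|E_{0+}|^2,
\\
|E_{0+}|&=\frac{\sqrt{2\alpha}\,f}{m_{\pi^\pm}}\,\frac{M}{2W}
\left(1+\frac{1-v^2}{2v}\ln\frac{1+v}{1-v}\right),
\end{align}
where $v=q/\sqrt{q^2+m^2}$ and $f^2=0.076$. Therefore $\sigma_\gamma=\sigma_\Delta/4+\sigma_s/2$ for $\pi^\pm$. The cross sections are listed in Table~\ref{tab:input}. We neglect Fermi smearing, which is narrow compared with the pion spectrum.

We give the outgoing charged pions the same spectrum as the neutral ones, with relative abundance $\xi=(N_{\pi^+}+N_{\pi^-})/N_{\pi^0}$. Isospin gives $\xi=1/2$ for primary $\Delta^{+/0}$ decays, $\xi=1$ after one resonant scattering, and $\xi=2$ for isospin-$1/2$ resonances. We take $\xi=0.7\pm0.2$.

A photon is counted if its reconstructed neutrino energy exceeds 200 MeV. We use $E_\nu^{\text{QE}}=ME_\gamma/[M-E_\gamma(1-\cos\theta)]$, without a binding correction, which is the stricter of the two conventions discussed in Ref.~\cite{Kelly}. For photons that are isotropic with respect to the beam, the accepted fraction is
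\begin{equation}
1-\frac M2\left(\frac1{E_\gamma}-\frac1{200\,\text{MeV}}\right)
\end{equation}
between 140 and 200 MeV, zero below, and one above. The factor $a$ in Table~\ref{tab:input} is its average over a flat distribution of $E_\gamma$ between the limits $k(M+\omega\mp p)/W-25$ MeV, where 25 MeV is the nucleon separation energy~\cite{Moniz}. We neglect the upper cut at 1250 MeV, which removes about 1\% of the photons, and we omit the pions outside the range of the table.

From Table~\ref{tab:input},
\begin{equation}
\sum wa\,\sigma_\Delta=0.171\,\text{mb},
\quad
\sum wa\,\sigma_s=0.103\,\text{mb}.
\end{equation}
The fraction of the observed $\pi^0$'s that are produced incoherently on carbon is $f_{\text C}=1/1.496=0.668$~\cite{GIR,MB21}. Summing Eq.~(\ref{master}) over momenta and charges, we find
\begin{align}
R_{\text{cap}}
&=f_{\text C}\,\Lambda_0\sum wa\left[\left(1+\frac\xi4\right)\sigma_\Delta+\frac\xi2\,\sigma_s\right]
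\nonumber\\
&=0.668\times0.0191\times(0.201+0.036)
\nonumber\\
&=3.0\times10^{-3}.
\label{Rcap}
\end{align}
About 70\% of these photons come from $\pi^0$'s.

The ratio $R_{\text{MB}}$ corresponds to $251.9+34.7=286.6$ selected events in the two beam modes~\cite{MB21}. We assign to the accepted capture photons the mean efficiency of the primary ones. That mean already contains threshold losses, so this choice allows for a somewhat lower efficiency of our softer photons. The result is
\begin{equation}
\frac{R_{\text{cap}}}{R_{\text{MB}}}=0.33\pm0.13,
\qquad
N_{\text{cap}}=96\pm38 .
\label{Ncap}
\end{equation}
The 40\% uncertainty is the rounded quadratic sum of the following estimates.

The first concerns the starting points. Let their density be $h\rho$, where $h$ has mean one and standard deviation $\eta$ with respect to $\rho$. The Cauchy-Schwarz inequality limits the change of $P$ to $\eta\,[P(2\sigma)-P(\sigma)^2]^{1/2}$. With $P\simeq1/(1+y)$ and $y=\sigma\Lambda_0$, this gives at first order
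\begin{equation}
\frac{|\delta\Lambda|}{\Lambda}\lesssim\eta\,\frac{1+y}{\sqrt{1+2y}} .
\end{equation}
The absorption of the $\Delta$ favors the surface, roughly as $h\propto1/(1+\rho/\rho_0)$, for which $\eta\simeq0.2$. For the typical value $y\simeq1.5$ we obtain 25\%. Rescattering favors the center and acts in the opposite direction.

The second concerns the in-medium cross sections. Changing $\Gamma_{\text{sp}}$ to 80 and 20 MeV changes Eq.~(\ref{Rcap}) by $-22\%$ and $+34\%$, and we assign 25\%. The range of $\xi$ gives 8\%. Finally, we assign by judgment 15\% to the efficiency and 15\% to the weights $w$. These were measured on $\text{CH}_2$ in neutrino mode, and the incoherent carbon spectrum is probably softer.

One may ask whether the secondary resonances are already effectively contained in the factor $1/S=1.6$ of Eq.~(\ref{RMB}).\footnote{Reference~\cite{MB09} mentions an improved treatment of the $\gamma/\pi^0$ ratio in nuclei, without details. We also recall an early MiniBooNE estimate of about 2\% for the effect of secondary resonances, for which we cannot give a reference. If it is part of the published rate, 6 events should be subtracted from Eq.~(\ref{Ncap}).} This can be checked without using $S$. Under $\Delta$ dominance, every $\pi^0$ flight of any generation starts with a $\Delta^{+/0}$ decay. Neglecting the energy dependence of the branching ratio, there are $1.5B_\gamma$ photons per $\pi^0$ flight. By Eq.~(\ref{flights}), the total number of primary and secondary resonant photons per outgoing $\pi^0$ is then
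\begin{equation}
1.5\,B_\gamma\,K,
\qquad
K=\langle1/P\rangle,
\end{equation}
where the average is over the observed spectrum. MiniBooNE uses $K=1.6$, and the addition of the resonant part of Eq.~(\ref{Rcap}) corresponds to
\begin{equation}
K=1.6+\frac{0.0191\times0.201}{0.0090}=2.03 .
\label{K}
\end{equation}
A direct evaluation with Eq.~(\ref{bound}) and Table~\ref{tab:input} gives $K\gtrsim1+\Lambda_0\sum w\sigma=1.95$.

We can also bound $K$ without our model of $\sigma$. Let $P_A$ be the probability (\ref{P}) for $A$ nucleons instead of $A'$. The reaction cross section of an external pion is $\sigma_R=A\sigma P_A$, so the square of Eq.~(\ref{Psqrt}) becomes $P_A\leq\bar s/\sigma_R$. Jensen's inequality gives $P\leq P_A^{A'/A}$. Hence
\begin{equation}
\frac1P\geq\left(\frac{\sigma_R}{\bar s}\right)^{11/12}.
\end{equation}
The $\pi^+$-carbon reaction cross sections at kinetic energies of 85, 125, 165 and 245 MeV, which match our first four bins, are about 290, 420, 450 and 370 mb~\cite{Ashery}. They imply $1/P\gtrsim2.1$, 3.0, 3.2 and 2.6. Setting $P=1$ for all the other pions, we obtain $K\gtrsim2.1$. The experimental errors, and the finite range of the interaction, which increases $\bar s$, make this a consistency check and not a strict limit.

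Both evaluations agree with Eq.~(\ref{K}) and exceed 1.6. They also show that more than half of the increase to $K=12^{1/3}=2.29$ postulated by GIR arises from secondary resonances, with no additional absorption.

\section{Implications for the excess and for short-baseline oscillations}
\label{sec:sbl}

\begin{table*}[t!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc|cccc}
\hline\hline
& \multicolumn{2}{c|}{Without capture} & \multicolumn{4}{c}{With capture}\\
Background model & Excess & Significance & $N_{\text{cap}}$ & Excess & Significance & $10^3\sin^2\!2\vartheta_{e\mu}$\\
\hline
MB & $638\pm133$ & $4.8\sigma$ & $96\pm38$ & $542\pm138$ & $3.9\sigma$ & $3.6\pm0.9$\\
MB$'$ & $565\pm133$ & $4.3\sigma$ & $96\pm38$ & $469\pm138$ & $3.4\sigma$ & $3.1\pm0.9$\\
MB$'$ + 2p2h$\gamma$ & $524\pm133$ & $3.9\sigma$ & $96\pm38$ & $428\pm138$ & $3.1\sigma$ & $2.9\pm0.9$\\
\hline
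GIR & $475\pm133$ & $3.6\sigma$ & $84\pm33$ & $391\pm137$ & $2.9\sigma$ & $2.6\pm0.9$\\
GIR + 2p2h$\gamma$ & $434\pm133$ & $3.3\sigma$ & $84\pm33$ & $350\pm137$ & $2.6\sigma$ & $2.3\pm0.9$\\
\hline\hline
\end{tabular}
\caption{\label{tab:excess}
Counting analysis of the final MiniBooNE data in both beam modes for $200<E_\nu^{\text{QE}}<1250$ MeV. MB is the official background. MB$'$ adds the coherent, higher-resonance and non-resonant primary photons as in Ref.~\cite{GIR}. GIR includes also the $A^{-1/3}$ ansatz. The last column is the mixing that reproduces the residual excess for fully averaged oscillations.}
\end{table*}

To compare the background models on equal terms, we apply each of them to the total number of events in the final data set~\cite{MB21}. We weight the energy-dependent factors in Table~I of Ref.~\cite{GIR} with the MiniBooNE photon spectra in Table~II of Ref.~\cite{Wang}. The coherent, higher-resonance and non-resonant primary photons then increase the single-$\gamma$ background by 25\% in neutrino mode and 29\% in antineutrino mode, or 73 events in total. With the $A^{-1/3}$ ansatz the increase is 163 events. For 2p2h$\gamma$ we use the 41 neutrino-mode events of Ref.~\cite{Kelly}. That process involves no real pion and is distinct from ours.

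The survival probability enters Eq.~(\ref{Rcap}) only through the composition of the $\pi^0$ sample. The ansatz rescales the incoherent carbon component by $0.437/0.625=0.699$. In that case $f_{\text C}=0.699/(0.699+0.496)=0.585$ and $N_{\text{cap}}=84\pm33$.

Table~\ref{tab:excess} shows the results. The significance is the residual excess divided by its uncertainty, in which we add the error of $N_{\text{cap}}$ in quadrature to the published 132.8 events. We assign no error to the other additions. For the GIR model this procedure gives $3.6\sigma$, the same value that those authors obtained from a spectral fit of the earlier data, although the two statistics are different.

Pion capture lowers the significance by $0.7\sigma$ to $0.9\sigma$ in every model, and less than $0.2\sigma$ of this is due to the enlarged error. In the GIR model the mean enhancement of the single-$\gamma$ background grows from 1.57 to 1.86. The lowest significance obtainable by combining the earlier additions falls from $3.3\sigma$ to $2.6\sigma$.

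The last two rows of Table~\ref{tab:excess} correspond to $K\simeq2.7$, which our lower bounds allow but do not require. We therefore prefer the rows that do not use the ansatz. They give $3.4\sigma$ without 2p2h$\gamma$ and $3.1\sigma$ with it. Each is below the value that previously needed extreme absorption.

In the appearance-only approximation, and for a large squared-mass difference, the $\nu_\mu\to\nu_e$ probability averages to $\frac12\sin^2\!2\vartheta_{e\mu}$. A probability of 0.26\% gives 776.3 events~\cite{MB21}, so an excess $N_{\text{exc}}$ requires
\begin{equation}
\sin^2\!2\vartheta_{e\mu}=6.7\times10^{-6}\,N_{\text{exc}} .
\end{equation}
The official excess corresponds to $(4.3\pm0.9)\times10^{-3}$. The third row of Table~\ref{tab:excess} lowers this by one third. This eases the conflict of MiniBooNE with the disappearance data~\cite{Dentler}, but it does not affect LSND and does not rescue the 3+1 interpretation.

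The mechanism can be tested in liquid argon, for which $\Lambda_0=0.035\,\text{mb}^{-1}$. Using the carbon spectrum as a rough guide, we expect about $10^{-2}$ capture photons per incoherent $\pi^0$. The primary yield is at least $0.009/0.625=0.014$ if pions survive less often in argon than in carbon. Capture thus increases the rate by a factor of at most about 1.7, which is below the MicroBooNE limit of 2.3 at 90\% CL on NC $\Delta\to N\gamma$~\cite{uBDelta} (see also Ref.~\cite{uBDelta2}). The comparison is only indicative, because capture involves at least two nucleons and has different hadronic kinematics. For the same reason we do not attribute to it the mild excess of photons without visible protons reported in Ref.~\cite{uBincl}. Equation~(\ref{master}) holds also for charged-current events, so a measurement of $\mu^-\gamma$ final states without pions in SBND could calibrate the effect.

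\section{Conclusions}
\label{sec:conclusions}

We have shown that radiative pion capture in the struck nucleus is a sizable source of single photons in MiniBooNE. Its yield, summed over all the generations of the cascade, is tied to the outgoing pion spectrum by Eq.~(\ref{master}). The column density in that relation obeys the sharp bound (\ref{bound}), which involves only the mass number and the radius of the nucleus.

We estimate $96\pm38$ events, one third of the official single-$\gamma$ background. The significance of the excess decreases from $3.6\sigma$ to $2.9\sigma$ in the model of Ref.~\cite{GIR}, and to $2.6\sigma$ with the 2p2h$\gamma$ events. Without the $A^{-1/3}$ ansatz the corresponding values are $3.4\sigma$ and $3.1\sigma$.

The bound is exact within semiclassical transport with emission proportional to the density. The number of events is a model estimate, obtained from closed formulas without an event simulation, and its error does not include quantum corrections to the cascade picture. The significances refer to the total rate, and a spectral fit would require the detector response. Most of the excess remains unexplained, but the capture photons are numerous enough that they should be included in the background predictions of MiniBooNE and of the liquid-argon photon searches.

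\begin{thebibliography}{99}

\bibitem{MB21} A.~A. Aguilar-Arevalo \emph{et al.} (MiniBooNE), Phys. Rev. D \textbf{103}, 052002 (2021), arXiv:2006.16883.

\bibitem{Dentler} M.~Dentler \emph{et al.}, JHEP \textbf{08}, 010 (2018), arXiv:1803.10661.

\bibitem{uBsterile} MicroBooNE Collaboration, Nature \textbf{648}, 64 (2025).

\bibitem{Zhang} X.~Zhang and B.~D. Serot, Phys. Lett. B \textbf{719}, 409 (2013), arXiv:1210.3610.

\bibitem{Wang} E.~Wang, L.~Alvarez-Ruso, and J.~Nieves, Phys. Lett. B \textbf{740}, 16 (2015), arXiv:1407.6060.

\bibitem{Hill} R.~J. Hill, Phys. Rev. D \textbf{84}, 017501 (2011), arXiv:1002.4215.

\bibitem{GIR} C.~Giunti, A.~Ioannisian, and G.~Ranucci, JHEP \textbf{11}, 146 (2020), corrected version of December 2020, arXiv:1912.01524.

\bibitem{Ioannisian} A.~Ioannisian, arXiv:1909.08571.

\bibitem{Chanfray} G.~Chanfray and M.~Ericson, arXiv:2105.02505.

\bibitem{Brdar} V.~Brdar and J.~Kopp, Phys. Rev. D \textbf{105}, 115024 (2022), arXiv:2109.08157.

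\bibitem{Kelly} K.~J. Kelly and J.~Kopp, JHEP \textbf{05}, 113 (2023), arXiv:2210.08021.

\bibitem{Dasgupta} B.~Dasgupta and J.~Kopp, Phys. Rept. \textbf{928}, 1 (2021), arXiv:2106.05913.

\bibitem{MB09} A.~A. Aguilar-Arevalo \emph{et al.} (MiniBooNE), Phys. Rev. Lett. \textbf{102}, 101802 (2009), arXiv:0812.2243.

\bibitem{Case} K.~M. Case, F.~de Hoffmann, and G.~Placzek, \emph{Introduction to the Theory of Neutron Diffusion} (Los Alamos, 1953).

\bibitem{Dytman} S.~Dytman \emph{et al.}, Phys. Rev. D \textbf{104}, 053006 (2021), arXiv:2103.07535.

\bibitem{Wigner} E.~P. Wigner, E.~Creutz, H.~Jupnik, and T.~Snyder, J. Appl. Phys. \textbf{26}, 260 (1955).

\bibitem{Angeli} I.~Angeli and K.~P. Marinova, At. Data Nucl. Data Tables \textbf{99}, 69 (2013).

\bibitem{MBpi0} A.~A. Aguilar-Arevalo \emph{et al.} (MiniBooNE), Phys. Rev. D \textbf{81}, 013005 (2010), arXiv:0911.2063.

\bibitem{Koch} J.~H. Koch, E.~J. Moniz, and N.~Ohtsuka, Ann. Phys. \textbf{154}, 99 (1984).

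\bibitem{CGLN} G.~F. Chew, M.~L. Goldberger, F.~E. Low, and Y.~Nambu, Phys. Rev. \textbf{106}, 1345 (1957).

\bibitem{Moniz} E.~J. Moniz \emph{et al.}, Phys. Rev. Lett. \textbf{26}, 445 (1971).

\bibitem{Hirata} M.~Hirata, J.~H. Koch, F.~Lenz, and E.~J. Moniz, Ann. Phys. \textbf{120}, 205 (1979).

\bibitem{Oset} E.~Oset and L.~L. Salcedo, Nucl. Phys. A \textbf{468}, 631 (1987).

\bibitem{KR} N.~M. Kroll and M.~A. Ruderman, Phys. Rev. \textbf{93}, 233 (1954).

\bibitem{Ashery} D.~Ashery \emph{et al.}, Phys. Rev. C \textbf{23}, 2173 (1981).

\bibitem{uBDelta} P.~Abratenko \emph{et al.} (MicroBooNE), Phys. Rev. Lett. \textbf{128}, 111801 (2022), arXiv:2110.00409.

\bibitem{uBDelta2} P.~Abratenko \emph{et al.} (MicroBooNE), arXiv:2502.05750.

\bibitem{uBincl} P.~Abratenko \emph{et al.} (MicroBooNE), arXiv:2502.06064.

\end{thebibliography}

\end{document}
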